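\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hth}{\hat\theta}

\begin{document}

\title[Adaptive risk bounds in shape restricted regression]
{On a short proof of adaptive risk bounds\\ in shape restricted regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee, Guntuboyina and Sen bounded the risk of least squares over cones
defined by one linear inequality repeated along a sequence. We derive their
theorem, with constant $1$ in place of $6$, from the characterization of a
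projection and one completed square. A short induction gives their isotonic
bound for non-Gaussian errors, again with constant $1$. Their theorem is stated
for nonnegative weights, although its examples have signed weights. Our proof
gives its stronger, blockwise form for all real weights. The original passage
from that form to the stated one uses a monotonicity property which, we show,
can fail for signed weights. We repair this step with constant $1$ for isotonic
regression, $5$ for convex regression, and a constant depending only on the
number of weights in general. Whether $6$ suffices for all signed weights is
left open.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a vector $\theta\in\R^n$ is observed with noise,
\[
Y_i=\theta_i+\varepsilon_i\qquad\text{for } i=1,\dots,n,
\]
where the errors are i.i.d.\ with mean zero and variance $\sigma^2$. Fix
integers $r\ge0$, $s\ge1$ and real weights $w_{-r},\dots,w_s$. For each length
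$m\ge1$, they define the cone
\begin{equation}\label{cone}
\K^m:=\Big\{\theta\in\R^m:\ \sum_{j=-r}^s w_j\theta_{t+j}\ge0
\ \text{ for } 1+r\le t\le m-s\Big\},
\end{equation}
which is all of $\R^m$ if $m\le r+s$. The standard examples are these:
\begin{enumerate}
\item the weights $(-1,1)$ give the cone $\M^m$ of nondecreasing sequences;
\item the weights $(1,-2,1)$ give the convex sequences;
\item differences of higher order give the higher notions of monotonicity.
\end{enumerate}

Let $\hth(y;\K)$ denote the point of a closed convex cone $\K$ nearest to $y$.
The least squares estimator (LSE) is $\hth:=\hth(Y;\K^n)$, and the loss is
$\ell^2(\alpha,\beta):=\|\alpha-\beta\|^2/n$. The statistical dimension of
$\K^m$ is
\[
\delta_m:=\E\|\hth(Z;\K^m)\|^2,\qquad Z\sim N(0,I_m).
\]

Our purpose is to prove the two main upper bounds of Chatterjee, Guntuboyina and
Sen \cite{CGS}, one for the cones \eqref{cone} and one for isotonic regression,
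using only the characterization of a projection.

\subsection{Upper bounds for the cones $\K^n$}

For $\alpha\in\K^n$, let $t_1<\dots<t_k$ be the indices at which the inequality
in \eqref{cone} is strict, and put $k(\alpha):=k$. Theorem 2.1 of \cite{CGS}
states that, for normal errors and $\theta\in\K^n$,
\begin{equation}\label{cgs}
\E_\theta\,\ell^2(\theta,\hth)\le 6\inf_{\alpha\in\K^n}
\Big(\ell^2(\theta,\alpha)+\frac{\sigma^2(1+k(\alpha))}{n}\,\delta_n\Big).
\end{equation}
Cut $\{1,\dots,n\}$ just before each of the points $t_1+s,\dots,t_k+s$. Call the
resulting intervals $E_0,\dots,E_k$ the \emph{blocks} of $\alpha$, and set
\[
\tau(\alpha):=\delta_{|E_0|}+\dots+\delta_{|E_k|}.
\]
Remark 2.1 of \cite{CGS} gives a stronger version of \eqref{cgs}, with
$\tau(\alpha)$ in place of $(1+k(\alpha))\delta_n$. That version is the one used
in the examples there. Theorem~\ref{main} proves both inequalities with
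constant $1$: the stronger one for all real weights, and \eqref{cgs} under the
hypotheses printed in \cite{CGS}.

Those hypotheses need a comment. The weights are required there to be
nonnegative, which excludes the three examples above, so signed weights are
evidently intended as well. To pass from $\tau(\alpha)$ to
$(1+k(\alpha))\delta_n$, the authors assert without proof that $\delta_m$
increases with $m$. Whenever this is so, our argument gives \eqref{cgs} with
constant $1$. For signed weights, however, the assertion can be false
(Proposition~\ref{counter}).

Theorem~\ref{compare} supplies a substitute. It yields \eqref{cgs} for isotonic
and for convex regression. For all remaining signed weights, including
differences of order three and higher, it yields \eqref{cgs} only with a
constant depending on $r+s$. We have neither proved nor disproved that $6$
suffices for these weights.

\subsection{The isotonic case}

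For the monotone cone, \cite[Theorem 3.1]{CGS} gives a bound that does not
assume normality. Its proof uses the min--max formula and Doob's inequality. We
obtain the sharp form of this bound from the argument for Theorem~\ref{main}
together with an induction on the length of the sequence.

\subsection{Organization of the paper}

Section~\ref{s:general} proves the general bound and Section~\ref{s:iso} treats
isotonic regression. Section~\ref{s:delta} concerns only the gap described
above, and the earlier sections do not depend on it.

\section{A general risk bound}\label{s:general}

We use one standard fact. For a closed convex cone $\K$, a point $x\in\K$ equals
$\hth(y;\K)$ if and only if
\begin{equation}\label{char}
\ip{y-x}{x}=0\qquad\text{and}\qquad\ip{y-x}{\omega}\le0
\quad\text{for all }\omega\in\K .
\end{equation}
In particular $\|y\|^2=\|x\|^2+\|y-x\|^2$, and $y-x$ is orthogonal to every
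subspace contained in $\K$.

\begin{theorem}\label{main}
Let the weights be real, let the errors be independent $N(0,\sigma^2)$, and let
$\theta\in\R^n$. Then
\begin{equation}\label{block}
\E_\theta\,\ell^2(\theta,\hth)\le\inf_{\alpha\in\K^n}
\Big(\ell^2(\theta,\alpha)+\frac{\sigma^2}{n}\,\tau(\alpha)\Big).
\end{equation}
If the weights are nonnegative, or if $\delta_m\le\delta_n$ for all $m\le n$,
then $\tau(\alpha)\le(1+k(\alpha))\delta_n$, so that \eqref{cgs} holds with $1$
in place of $6$.
\end{theorem}

\begin{remark}[Earlier proofs]
The blocks are those of \cite{CGS}. The proof there combines an inequality of
Meyer and Woodroofe \cite{MW}, based on Stein's lemma, with three further lemmas.

The simplest earlier approach known to us is that of Bellec
\cite[Proposition 2.1]{B}, to whom the leading constant $1$ is due. He bounds
the excess loss by a supremum over the tangent cone at $\alpha$ and identifies
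this supremum with the norm of a projection. The statistical dimension of the
tangent cone is then estimated through its monotonicity under inclusion and its
additivity over products.

The proof below is a compression of that argument and does not rest on a
different principle. It fits the noise on each block at the outset, so the
tangent cone, the supremum and the two properties of the statistical dimension
are not needed. For $\theta=\alpha$, the device of subtracting two variational
inequalities appears in Oymak and Hassibi \cite{OH}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Fix $\alpha\in\K^n$ and put $v:=\hth-\alpha$. Let $\xi\in\R^n$ be the blockwise
fit to the noise, that is, $\xi_{E}:=\hth(\varepsilon_{E};\K^{|E|})$ on each
block $E$ of $\alpha$.

The window $\{t_i-r,\dots,t_i+s\}$ of a strict inequality contains $t_i+s-1$ and
$t_i+s$, so it crosses a cut. Hence $\alpha$ satisfies with equality every
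constraint whose window lies in a block $E$, and therefore $v_E\in\K^{|E|}$.
Applying \eqref{char} to $\xi$ on each block, and then to $\hth$, gives
\[
\ip{\varepsilon-\xi}{v}\le0\le\ip{Y-\hth}{v}.
\]
Since $Y=\theta+\varepsilon$, it follows that
$\ip{\hth-\theta}{v}\le\ip{\xi}{v}$. Thus
\begin{equation}\label{key}
\|\hth-\theta\|^2-\|\alpha-\theta\|^2
=2\ip{\hth-\theta}{v}-\|v\|^2
\le2\ip{\xi}{v}-\|v\|^2\le\|\xi\|^2 .
\end{equation}
For normal errors $\E\|\xi\|^2=\sigma^2\tau(\alpha)$, and \eqref{block} follows.

The last assertion is immediate if $k(\alpha)=0$, or if $\delta_m\le\delta_n$
for all $m\le n$. If the weights are nonnegative, then $\K^n$ contains the
positive part $Z_+$ of $Z$, so
\[
\delta_n\ge\E\big(\|Z\|^2-\|Z-Z_+\|^2\big)=n/2.
\]
Since $\delta_m\le m$, we get $\tau(\alpha)\le n\le(1+k(\alpha))\delta_n$
whenever $k(\alpha)\ge1$. \qed

\section{The risk of the isotonic LSE}\label{s:iso}

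In the equivalent form of \cite[Remark 3.1]{CGS}, the isotonic bound of that
paper is inequality \eqref{isoeq} below, for $\theta\in\M^n$ and with factors
$4$ and $16$ on the two terms. Guntuboyina and Sen \cite{GS} reduced the factors
to $1$ and $4$. Both equal $1$ in Bellec \cite{B} for normal errors, and in
Soloff, Guntuboyina and Pitman \cite{SGP} in general. The last paper proves
Lemma~\ref{harm} from Sparre Andersen's theorem and the description of the LSE
by a greatest convex minorant; for the normal case see also \cite{ALMT}. The
results of this section are therefore known. Our contribution is a proof that
uses nothing beyond \eqref{char}.

\begin{theorem}\label{iso}
Let $\K^n=\M^n$, and let the errors be i.i.d.\ with mean zero and variance
$\sigma^2$. For every $\theta\in\R^n$,
\begin{equation}\label{isoeq}
\E_\theta\,\ell^2(\theta,\hth)\le\inf_{\alpha\in\M^n}
\Big(\ell^2(\theta,\alpha)
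+\frac{\sigma^2(1+k(\alpha))}{n}\log\frac{en}{1+k(\alpha)}\Big).
\end{equation}
\end{theorem}

Write $y^*$ for the isotonic fit to a vector $y$ of any length, and put
$H_m:=1+1/2+\dots+1/m$.

\begin{lemma}\label{harm}
For such errors, $\E\|(\varepsilon_1,\dots,\varepsilon_m)^*\|^2=\sigma^2H_m$.
\end{lemma}

\begin{proof}
The cone $\M^m$ contains the constant vectors. So the residual $y-y^*$ sums to
zero, and it is unchanged when a constant is added to $y$.

Next, $p:=\max(y^*,0)$ is the nonnegative nondecreasing sequence nearest to $y$.
Indeed, $p$ and $q:=\min(y^*,0)$ lie in $\M^m$ and add up to $y^*$, so both are
orthogonal to $y-y^*$ by \eqref{char}. Then $y-p=(y-y^*)+q$ satisfies
\eqref{char} for the cone of nonnegative nondecreasing sequences.

Now let $m\ge2$, let $\bar\varepsilon$ be the mean of
$\varepsilon_1,\dots,\varepsilon_m$, and take
$y_i:=\varepsilon_i-\bar\varepsilon$. Put $y':=(y_1,\dots,y_{m-1})$ and
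$y'':=(y_2,\dots,y_m)$. Since $y^*$ is nondecreasing and sums to zero, $p_1=0$.
Hence $(p_2,\dots,p_m)$ is the nonnegative nondecreasing sequence nearest to
$y''$, which is $\max((y'')^*,0)$. Symmetrically, $q_m=0$ and
$(q_1,\dots,q_{m-1})=\min((y')^*,0)$. As $y'$ and $y''$ have the same law,
\[
\E\|y^*\|^2=\E\|p\|^2+\E\|q\|^2=\E\|(y')^*\|^2 .
\]
Let $\rho_m$ be the expected residual sum of squares of the isotonic fit to $m$
errors. Centering does not change residuals, so
\[
\rho_m-\rho_{m-1}
=\E\big(\|y\|^2-\|y^*\|^2\big)-\E\big(\|y'\|^2-\|(y')^*\|^2\big)
=\E y_m^2=\sigma^2\Big(1-\frac1m\Big).
\]
Since $\rho_1=0$, we get $\rho_m=\sigma^2(m-H_m)$. Subtracting this from
$m\sigma^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Inequality \eqref{key} holds for every value of the noise. With $k=k(\alpha)$,
Lemma~\ref{harm} and the concavity of the logarithm give
\[
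\E\|\xi\|^2=\sigma^2\sum_{i=0}^kH_{|E_i|}
\le\sigma^2\sum_{i=0}^k\log(e|E_i|)
\le\sigma^2(1+k)\log\frac{en}{1+k}.\qedhere
\]
\end{proof}

\begin{remark}
The description of $p$, and its proof, are due to N\'emeth and N\'emeth
\cite{NN}. Deleting the first or the last observation and then using
exchangeability is modeled on Dyson's proof of Kac's formula for the expected
maximum of a random walk \cite{K}.
\end{remark}

\section{The quantity $\delta_n$}\label{s:delta}

Throughout this section $d:=r+s$. We first record that the monotonicity asserted
in \cite[Remark 2.1]{CGS} does not extend to all signed weights.

\begin{proposition}\label{counter}
Take $r=0$, $s=3p-2$ and the weights $(-1,1,0,-1,1,0,\dots,-1,1)$, in which the
pair $(-1,1)$ occurs $p$ times. Then $\delta_{d+3}<\delta_{d+2}$ for all large
$p$.
\end{proposition}

This does not contradict \eqref{cgs} itself. Moreover, monotonicity always holds
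up to a factor. We are not aware of an earlier comparison of this kind.

\begin{theorem}\label{compare}
For all $m\le n$ we have $\delta_m\le c\,\delta_n$, where $c=1$ for the weights
$(-1,1)$, $c=5$ for the weights $(1,-2,1)$, and $c$ depends only on $d$ for
arbitrary real weights. Hence, under the assumptions of Theorem~\ref{main},
\[
\E_\theta\,\ell^2(\theta,\hth)\le\inf_{\alpha\in\K^n}
\Big(\ell^2(\theta,\alpha)+c\,\frac{\sigma^2(1+k(\alpha))}{n}\,\delta_n\Big).
\]
\end{theorem}

The risk bound follows from \eqref{block}, and the isotonic case is
Lemma~\ref{harm}. If all weights vanish then $\delta_m=m$, so we assume they do
not.

The remaining proofs share the following setup. For $m>d$, write
$\K^m=\{\theta:A_m\theta\ge0\}$. The $m-d$ rows of $A_m$ are shifts of the
weight vector and are linearly independent. Let $P$ be the orthogonal projection
onto their span, and put $x:=P\hth(Z;\K^m)\in\K^m$. The residual is orthogonal
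to the $d$-dimensional subspace $\ker A_m\subset\K^m$, so
$\hth(Z;\K^m)=(I-P)Z+x$. It follows that $x$ is the projection of $PZ$ onto
$\K^m\cap(\ker A_m)^\perp$, and that
\begin{equation}\label{split}
\delta_m=d+\E\|x\|^2,\qquad\|x\|^2=\ip{PZ}{x}.
\end{equation}
In particular $\delta_n\ge\min(n,d)$ for every $n$. Also, if $g\ge0$ is convex
and $Q$ is an orthogonal projection, then $\E(Z\mid QZ)=QZ$, and Jensen's
inequality gives
\begin{equation}\label{jensen}
\E g(QZ)\le\E g(Z).
\end{equation}

\subsection{Proof of Proposition \ref{counter}}

The rows $a_i$ of $A_m$ satisfy $\|a_i\|^2=2p$, $\ip{a_1}{a_2}=\ip{a_2}{a_3}=-p$
and $\ip{a_1}{a_3}=1-p$.

For $m=d+2$, the cone $\K^m\cap(\ker A_m)^\perp$ is a planar wedge of angle
$\pi/3$. The wedge contributes $2\cdot\frac16$ to $\E\|x\|^2$, and each of the
two adjacent right-angled sectors contributes $\frac14$. So
$\delta_{d+2}=d+5/6$.

For $m=d+3$, the cone is generated by the basis dual to $a_1,a_2,a_3$. The Gram
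matrix of this basis is a positive multiple of the adjugate of
$(\ip{a_i}{a_j}/p)_{i,j}$. As $p\to\infty$, every entry of that adjugate tends
to $3$, so the angles between the generators tend to zero. The cone thus shrinks
to a ray in a three-dimensional space, and $\delta_{d+3}-d\to1/2$. \qed

\subsection{Convex sequences}

We may assume $m>2$. Put $f:=x-\min_i x_i$, so that $Pf=x$. We first show that
$\|f\|\le2\|x\|$, by an elementary inequality of Favard type.

Let $g_1,\dots,g_a$ be the values of $f$ at distances $1,\dots,a$ on one side of
a minimizer. By convexity $g_i/i$ is nondecreasing, so
$\sum_{i,j}(i-j)(jg_i-ig_j)\ge0$. This says that
$\sum g_i\sum i^2\le\sum ig_i\sum i$. By Cauchy--Schwarz, for $a\ge1$,
\[
\Big(\sum g_i\Big)^2\le\frac{(\sum i)^2}{\sum i^2}\sum g_i^2
=\frac{3a(a+1)}{2(2a+1)}\sum g_i^2\le\frac34\Big(a+\frac12\Big)\sum g_i^2 .
\]
The two sides of the minimizer have total length $m-1$, so Cauchy--Schwarz again
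gives $(\sum f_i)^2\le\frac34m\|f\|^2$. Since $x$ has mean zero,
\[
\|x\|^2=\|f\|^2-\frac1m\Big(\sum f_i\Big)^2\ge\frac14\|f\|^2 .
\]

Let $U:=\{u\in\K^m:\min_iu_i=0,\ \|u\|=1\}$ and
$h(z):=\sup_{u\in U}\ip{z}{u}_+$. By \eqref{split},
$\|x\|^2=\ip{PZ}{f}\le2\|x\|\,h(PZ)$. As $h^2$ is convex, \eqref{jensen} gives
$\delta_m\le2+4\E h(Z)^2$.

Split $u\in U$ at its first minimizer as $u=u^L+u^R$, where $u^L\ge0$ is
nonincreasing and $u^R\ge0$ is nondecreasing. Inserting $n-m$ zeros at the
minimizer gives the unit vector
\[
\tilde u:=(u^L,0)+(0,u^R)\in\K^n .
\]
For $u,v\in U$ we have $\ip{(u^L,0)}{(0,v^R)}\le\ip{u^L}{v^R}$, because $v^R$ is
nonnegative and nondecreasing. The same holds with $u$ and $v$ exchanged, so
$\ip{\tilde u}{\tilde v}\le\ip uv$.

Slepian's lemma \cite{S} states that if $(X_i)$ and $(X_i')$ are centered
Gaussian vectors with equal variances and $\E X_i'X_j'\le\E X_iX_j$ for all
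$i,j$, then $\max_iX_i$ is stochastically smaller than $\max_iX_i'$. Apply it to
finite sets increasing to a dense subset of $U$. With $Z'\sim N(0,I_n)$,
\[
\E h(Z)^2\le\E\sup_{u\in U}\ip{Z'}{\tilde u}_+^2\le\delta_n ,
\]
where the last step holds because \eqref{char} implies
\begin{equation}\label{dual}
\ip{y}{\omega}\le\|\hth(y;\K^n)\|\,\|\omega\|\qquad\text{for }\omega\in\K^n .
\end{equation}
Hence $\delta_m\le2+4\delta_n\le5\delta_n$. \qed

\subsection{Arbitrary weights}

If $m\le2d$, then $\delta_m\le m\le2\min(n,d)\le2\delta_n$. So assume $m>2d$.
The plan is to split $x$ smoothly into a left and a right part, and to extend
each part to an element of $\K^n$.

Fix a smooth function $\psi:\R\to[0,1]$ that vanishes on $[1,\infty)$ and
satisfies $\psi(z)+\psi(1-z)=1$. Put
\[
\varphi_t:=\psi\Big(\frac{t}{m-d+1}\Big)\quad(t\in\mathbb Z),\qquad
B:=\sum_{j=0}^d\binom dj2^j\|\psi^{(j)}\|_\infty\ge1 .
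\]
Rows of $A_m$ are numbered $1,\dots,m-d$, and products of sequences are taken
coordinatewise.

\begin{lemma}\label{extend}
For every $x\in\R^m$ there is $x'\in\R^n$ with $A_nx'=(\varphi A_mx,0)$ and
$\|x'\|\le B\|x\|$.
\end{lemma}

\begin{proof}
Extend vectors by zero to sequences on $\mathbb Z$. Let $S$ be the right shift,
and put $W(z):=\sum_{j=0}^dw_{j-r}z^j$. For $\lambda\in\R^{n-d}$ we have
$A_n^\top\lambda=W(S)\lambda$. We claim that
\begin{equation}\label{mult}
\|W(S)(\varphi\lambda)\|\le B\,\|W(S)\lambda\| .
\end{equation}

By Parseval's identity, both sides depend only on $|W|$ on the unit circle.
There $|z-a|=|1-\bar az|$, which equals $|a|\,|1-z/a|$ if $a\ne0$. So in proving
\eqref{mult} we may assume that $W(S)=D_1\cdots D_d$, where $D_i=I-\zeta_iS$ and
the $\zeta_i$ are complex numbers with $|\zeta_i|\le1$.

With $\Delta:=I-S$, we have the product rule
$D_i(\varphi\lambda)=\varphi D_i\lambda+(\Delta\varphi)\,\zeta_iS\lambda$. On
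sequences supported by the positive integers, $\zeta_iS=T_iD_i$ with
$T_i:=\sum_{l\ge1}(\zeta_iS)^l$. Iterating the product rule gives
\[
W(S)(\varphi\lambda)=\sum_{J\subset\{1,\dots,d\}}(\Delta^{|J|}\varphi)\,
\Big(\prod_{i\in J}T_i\Big)W(S)\lambda .
\]
The left side is supported in $\{1,\dots,m\}$. On these coordinates each $T_i$
is a lower triangular matrix of norm at most $m$. Also
$|\Delta^j\varphi|\le(2/m)^j\|\psi^{(j)}\|_\infty$, because $m-d+1>m/2$. This
proves \eqref{mult}.

Let $b:=(\varphi A_mx,0)\in\R^{n-d}$. By \eqref{mult},
\[
|\ip b\lambda|=|\ip{x}{W(S)(\varphi\lambda)}|\le B\|x\|\,\|A_n^\top\lambda\| .
\]
So the linear functional $A_n^\top\lambda\mapsto\ip b\lambda$ is represented by
a vector $x'$ of norm at most $B\|x\|$, and then $A_nx'=b$.
\end{proof}

Apply the lemma to the vector $x$ in \eqref{split}. Applying it also with the
coordinates and weights reversed gives $x''$ with
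$A_nx''=(0,(1-\varphi)A_mx)$ and $\|x''\|\le B\|x\|$. Since $A_mx\ge0$, both
$x'$ and $x''$ lie in $\K^n$.

Let $R_1$ and $R_2$ be the restrictions to the first and the last $m$
coordinates. Then $A_m(R_1x'+R_2x'')=A_mx$, so $x=P(R_1x'+R_2x'')$. With
$G_i:=R_i^\top PZ$, \eqref{split} and \eqref{dual} give
\[
\|x\|^2=\ip{G_1}{x'}+\ip{G_2}{x''}
\le B\|x\|\big(\|\hth(G_1;\K^n)\|+\|\hth(G_2;\K^n)\|\big).
\]
Each $G_i$ has the law of an orthogonal projection of a standard normal vector
in $\R^n$. The function
$y\mapsto\|\hth(y;\K^n)\|^2=\sup_{\omega\in\K^n}(2\ip y\omega-\|\omega\|^2)$ is
convex, so $\E\|\hth(G_i;\K^n)\|^2\le\delta_n$ by \eqref{jensen}. Therefore
\[
\delta_m\le d+4B^2\delta_n\le(1+4B^2)\,\delta_n ,
\]
which completes the proof of Theorem~\ref{compare}. \qed

\end{document}
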